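\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{esint}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bff}{\boldsymbol{f}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{\Large\bf A duality proof of non-uniqueness for the transport equation\\
at high spatial integrability}
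\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu and Zhang showed that the transport equation with a divergence-free field
$\bu\in L^{\tilde s}_tW^{1,q}_x\cap L^{s'}_tL^{p'}_x$ can have several solutions in
$L^s_tL^p_x$, $s<\infty$, even when $1/p+1/q<1$ and $\tilde s>1$. We give a short proof of
their theorem without convex integration. A change of time reduces the problem to $s=1$. In
that case the field is written down in advance, and it satisfies an elementary Lipschitz
estimate for the adjoint equation. The density is then supplied by the Hahn--Banach theorem.
The same argument covers the larger range of exponents obtained later by Wu, including $d=2$
and $p=1$.

\noindent{\bf MR Subject Classification:} 35A02; 35D30; 35Q49.
\end{abstract}

\section{Introduction}\label{sec1}

Let $\Td:=\Rd/\mathbb{Z}^d$ and let $\bu\colon[0,T]\times\Td\to\Rd$ be a divergence-free
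vector field. We study the Cauchy problem
\begin{equation}\label{eq-TE}
\left\{\begin{aligned}
&\partial_t\rho+\bu\cdot\nabla\rho=0,\\
&\rho\vert_{t=0}=\rho_0
\end{aligned}\right.
\end{equation}
for a scalar density $\rho$. If $\rho$ and $\rho\bu$ are integrable, $\rho$ is called a weak
solution when
\begin{equation*}
\int_0^T\!\!\int_{\Td}\rho(\partial_t\zeta+\bu\cdot\nabla\zeta)\,dx\,dt
=-\int_{\Td}\rho_0\,\zeta(0,\cdot)\,dx
\quad\text{for all }\zeta\in C_c^{\infty}([0,T)\times\Td).
\end{equation*}
Equivalently, for a.e.\ $t\in[0,T]$,
\begin{equation}\label{eq-int}
\rho(t)=\rho_0-\dv\int_0^t\rho\bu\,d\tau\quad\text{in }\mathcal{D}'(\Td).
\end{equation}
The right-hand side is a continuous curve of distributions, and we use it to define $\rho(t)$
at every time. By linearity, uniqueness fails in a class $L^s_tL^p_x$ as soon as that class
contains a non-zero solution with $\rho_0=0$.

\subsection{Background}

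DiPerna and Lions \cite{DL89} proved uniqueness in $L^\infty_tL^p_x$ when
$\bu\in L^1_tW^{1,q}_x$ and $1/p+1/q\le1$. Ambrosio \cite{Amb04} treated $BV$ fields and
bounded densities. Counterexamples with divergence-free Sobolev fields began with the work of
Modena and Sz\'ekelyhidi \cite{MS18,MS19}. The ones most relevant here hold in the following
settings.
\begin{enumerate}[(I).]
\item \cite{MS20,BCD21} (Modena and Sattig; Bru\`e, Colombo and De Lellis):
$\rho\in C_tL^p_x$, $\bu\in C_t(W^{1,q}_x\cap L^{p'}_x)$, with $\frac1p+\frac1q>1+\frac1d$.
\item \cite{BCK24} (Bru\`e, Colombo and Kumar): the same classes, with
$\frac1q+\frac{d-1}{dp}>1$.
\item \cite{CL21} (Cheskidov and Luo): $\rho\in L^1_tL^p_x$,
$\bu\in L^1_tW^{1,q}_x\cap L^\infty_tL^{p'}_x$, with $\frac1p+\frac1q>1$, $p>1$, $d\ge3$.
\item \cite{CL22} (Cheskidov and Luo): $\rho\in L^s_tC^k_x$, $\bu\in L^1_tW^{1,q}_x$, for all
finite $s,k,q$.
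\item \cite{WZ23} (Wu and Zhang): $\rho\in L^s_tL^p_x$,
$\bu\in L^{\tilde s}_tW^{1,q}_x\cap L^{s'}_tL^{p'}_x$, with $d\ge3$, $p>1$, all of
$p,q,s,\tilde s$ finite, and
\begin{equation}\label{eq-WZ}
\frac1p+\frac1q>1-\frac{p-1}{4p(p+1)},\qquad
\tilde s\le\frac{s}{s/s'+(1+2\beta)/(1+4\beta)},\qquad
\beta:=\frac{(p-1)(d-1)}{4p(p+1)}.
\end{equation}
\item \cite{Wu23} (Wu): the classes of (V), with $d\ge2$, $p\ge1$, $\tilde s<s'$ and
$\frac1p+\frac{\tilde s'}{sq}>1+\frac1{d-1}$.
\end{enumerate}
In the positive direction, Colombo and Sorella \cite{CS26} and Huysmans \cite{Huy26} recently
extended the DiPerna--Lions theorem to $\frac1q+\frac{d-1}{dp}\le1$, $(q,p)\ne(d,1)$. The
result of \cite{Huy26} also allows $\rho\in L^s_tL^p_x$ and $\bu\in L^{\tilde s}_tW^{1,q}_x$
with $s/\tilde s'\ge1-1/d$.

Item (II) rests on a self-similar fixed point construction. All the others rest on convex
integration, of which a Baire category version is given in \cite{SS23}. Items (I)--(IV) do not
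contain (V), because (V) permits $1/p+1/q<1$ and $\tilde s>1$ simultaneously. As far as we
know, the existing proofs of (V) are those in \cite{WZ23} and \cite{Wu23}.

\subsection{Main results}

We prove (V) directly in the wider range (VI).

\begin{theorem}\label{thm1}
Let $d\ge2$, and let $p,q,s,\tilde s\in[1,\infty)$ satisfy
\begin{equation}\label{eq-assum}
\frac{s}{\tilde s'}<1,\qquad
\frac{s}{\tilde s'}\Big(1+\frac{d-1}{p'}\Big)<\frac{d-1}{q}.
\end{equation}
Then, for some divergence-free field
\begin{equation*}
\bu\in L^{\tilde s}(0,T;W^{1,q}(\Td))\cap L^{s'}(0,T;L^{p'}(\Td)),
\end{equation*}
problem \eqref{eq-TE} with $\rho_0=0$ has a non-zero weak solution in $L^s(0,T;L^p(\Td))$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm1} contains \cite[Theorem 1.1]{WZ23}. Indeed, assume $p>1$ and \eqref{eq-WZ},
and put $\gamma:=(d-1)/p'=4(p+1)\beta>8\beta>0$. The two inequalities in \eqref{eq-WZ} say that
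\begin{equation*}
\frac{d-1}{q}>\gamma-\beta,\qquad \frac{s}{\tilde s'}\le\frac{2\beta}{1+4\beta}.
\end{equation*}
Hence $s/\tilde s'<\min\{2\beta,\frac12\}$, and \eqref{eq-assum} follows from
\begin{equation*}
\frac{s}{\tilde s'}(1+\gamma)<2\beta+\frac\gamma2<\gamma-\beta<\frac{d-1}{q}.
\end{equation*}
\end{remark}

\begin{remark}
Condition \eqref{eq-assum} is a rewriting of (VI), so the contribution of this paper is the
proof. The schemes of \cite{WZ23,Wu23} build the density and the field together. They balance
four oscillation and concentration parameters, introduce three correctors, and estimate a new
defect field term by term, using improved H\"older and anti-divergence inequalities. None of
this is needed here. Our field is made of copies of one profile, each with a single small
parameter, and everything follows from the estimate
\begin{equation*}
\|\nabla\phi\|_{L^\infty_{t,x}}\lesssim
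\|\partial_t\phi+\bu\cdot\nabla\phi\|_{L^\infty_tL^{p'}_x}
\end{equation*}
of Lemma~\ref{lem-adj}. The reason for the estimate is simple. Near any time and any short
segment, $\bu$ slides a thin box past a parallel box at rest. A slope of $\phi$ along the boxes
then creates a steeper slope across them, unless the right-hand side compensates. The price of
the method is that the density is not explicit. We also do not recover the spatial smoothness
of the densities in \cite{CL22,Wu23}, or their results with diffusion.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Fields concentrated on thin tubes are the Mikado flows of
\cite{DS17,MS18}, and concentration on short time intervals comes from \cite{CL21,CL22}.
Equation \eqref{eq-CDE} below is the continuity-defect equation of \cite{MS18}. Rescaled copies
of a fixed flow were used to destroy regularity in \cite{ACM19,CEIM21}. Duality is a familiar
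tool for proving uniqueness, see for instance \cite{BC06,Huy26}, and the invariance of
\eqref{eq-TE} under changes of time is well known. Section~\ref{sec-concl} adapts the classical
proof that an operator is onto when its adjoint is bounded below \cite[Theorem 4.13]{Rud91}. We
have not found the above estimate, or this route to non-uniqueness, in the literature.
\end{remark}

We obtain Theorem~\ref{thm1} from an approximation statement, which contains
\cite[Theorem 1.3]{WZ23}.

\begin{theorem}\label{thm2}
Let $d,p,q,s,\tilde s$ be as in Theorem~\ref{thm1}. Let $\epsilon>0$, and let
$\tilde\rho\in C^\infty([0,T]\times\Td)$ have a spatial mean that does not depend on time. Then
one can find a divergence-free field $\bu$ and a density $\rho$ with these properties.
\begin{enumerate}[(i).]
\item $\bu\in L^{\tilde s}_tW^{1,q}_x\cap L^{s'}_tL^{p'}_x$ and $\rho\in L^s_tL^p_x$.
\item $\rho$ solves \eqref{eq-TE} weakly, with $\rho_0=\tilde\rho(0)$.
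\item The curve $t\mapsto\rho(t)$ is continuous in $\mathcal{D}'(\Td)$ and joins
$\tilde\rho(0)$ to $\tilde\rho(T)$.
\item $\|\rho-\tilde\rho\|_{L^s_tL^p_x}\le\epsilon$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof of Theorem~\ref{thm1}.} Apply Theorem~\ref{thm2} to
$\tilde\rho=t\cos(2\pi x_1)$. Then $\rho_0=0$ and $\rho(T)\ne0$, so $\rho\not\equiv0$ by
\eqref{eq-int}. \qed

\subsection{Notations}

A prime marks the H\"older conjugate of an exponent, and $1/\infty=0$. We abbreviate
$L^s(0,T;L^p(\Td))$ to $L^s_tL^p_x$; its elements are jointly measurable functions. Functions
on $\Td$ are viewed as periodic functions on $\Rd$, $\Lip f$ is the Lipschitz constant of $f$,
and $\be_1,\dots,\be_d$ is the standard basis. We write $\fint_E$ for the average over $E$ and
$\iint$ for the integral over $(0,T)\times\Td$. The operator $\Delta^{-1}$ inverts the
Laplacian on functions of zero spatial mean.

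\section{Main Proposition and the Proof of Theorem~\ref{thm2}}\label{sec2}

After a linear rescaling of time we may take $T=1$. For a divergence-free
$\bu\in L^\infty_tL^{p'}_x$ and a vector field $\bR\in L^1_{t,x}$, consider the linear problem
\begin{equation}\label{eq-CDE}
\partial_t\theta+\dv(\theta\bu)=\dv\bR,\qquad\theta(0)=\theta(1)=0.
\end{equation}
By a solution we mean a function $\theta\in L^1_tL^p_x$ such that
\begin{equation}\label{eq-weak}
\iint\theta(\partial_t\zeta+\bu\cdot\nabla\zeta)=\iint\bR\cdot\nabla\zeta
\quad\text{for all }\zeta\in C^\infty([0,1]\times\Td).
\end{equation}
The main proposition says that one field makes this problem solvable for every $\bR$.

\begin{proposition}\label{prn}
Let $d\ge2$, and let $p,q,r\in[1,\infty)$ satisfy
\begin{equation}\label{eq-r}
\frac1{r'}\Big(1+\frac{d-1}{p'}\Big)<\frac{d-1}{q}.
\end{equation}
For each $\nu>0$ there is a divergence-free field $\bu\in L^\infty_tL^{p'}_x$ with
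$\|\bu\|_{L^r_tW^{1,q}_x}\le1$ such that, for every $\bR\in L^1_{t,x}$, problem \eqref{eq-CDE}
has a solution satisfying
\begin{equation*}
\|\theta\|_{L^1_tL^p_x}\le16\nu^{-1}\|\bR\|_{L^1_{t,x}}.
\end{equation*}
\end{proposition}

\noindent\textbf{Proof of Theorem~\ref{thm2}.} Define $r$ by $1/r'=s/\tilde s'$. By
\eqref{eq-assum}, we have $r\in[1,\infty)$ and \eqref{eq-r} holds.

\smallskip
\emph{Step 1: a solution in $L^1_tL^p_x$.} Let $\delta>0$. Take $\bu$ from
Proposition~\ref{prn} and set
\begin{equation*}
\bR:=-\nabla\Delta^{-1}\partial_t\tilde\rho-\tilde\rho\bu.
\end{equation*}
This makes sense because $\partial_t\tilde\rho$ has zero mean. Since
$\|\bu\|_{L^1_{t,x}}\le1$, the norm $\|\bR\|_{L^1_{t,x}}$ is bounded independently of $\nu$. So
for large $\nu$ we obtain a solution of \eqref{eq-CDE} with
$\|\theta\|_{L^1_tL^p_x}\le\delta$. By \eqref{eq-weak}, the density $\rho:=\tilde\rho+\theta$
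satisfies
\begin{equation*}
\iint\rho(\partial_t\zeta+\bu\cdot\nabla\zeta)
=\int_{\Td}\big(\tilde\rho(1)\zeta(1)-\tilde\rho(0)\zeta(0)\big)\,dx
\quad\text{for all }\zeta\in C^\infty([0,1]\times\Td).
\end{equation*}
This gives (ii) and (iii). If $s=1$, then $r=\tilde s$, and the choice $\delta=\epsilon$
finishes the proof.

\smallskip
\emph{Step 2: a change of time.} Let $s>1$. We pass quickly through the times at which $\theta$
is large. Choose Borel representatives with $\theta(\tau)\in L^p$ for every $\tau$, and set
\begin{equation*}
m(\tau):=1+\|\theta(\tau)\|_{L^p},\qquad Z:=\int_0^1m^{1-s}\,d\tau,\qquad
\lambda:=\frac{m^{1-s}}{Z},\qquad\Lambda(\tau):=\int_0^\tau\lambda.
\end{equation*}
We have $\int_0^1m\le1+\delta$, so Jensen's inequality gives $(1+\delta)^{1-s}\le Z\le1$. As
$\lambda>0$, the map $\Lambda$ is an increasing homeomorphism of $[0,1]$. It carries
$\lambda\,d\tau$ to $dt$, and in particular it preserves null sets in both directions. Applying
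$\lambda\le Z^{-1}$ on $[0,\tau]$ and on $[\tau,1]$ gives $|\Lambda(\tau)-\tau|\le Z^{-1}-1$.
Define
\begin{equation*}
\hat\rho(\Lambda(\tau)):=\rho(\tau),\qquad
\hat\bu(\Lambda(\tau)):=\bu(\tau)/\lambda(\tau).
\end{equation*}
Then $\hat\bu$ is divergence-free and
$\int_0^{\Lambda(\tau)}\hat\rho\hat\bu=\int_0^\tau\rho\bu$. By \eqref{eq-int}, the pair
$(\hat\rho,\hat\bu)$ still satisfies (ii) and (iii).

For (i) and (iv), note that $(s-1)(s'-1)=1$, and that $\kappa:=(s-1)(\tilde s-1)\ge0$ satisfies
$\kappa+\tilde s/r=1$. Changing variables, and using $Z\le1$ and H\"older's inequality, we get
\begin{align*}
\int_0^1\|\hat\bu\|_{L^{p'}}^{s'}\,dt
&=\int_0^1\|\bu\|_{L^{p'}}^{s'}\lambda^{1-s'}\,d\tau
\le\|\bu\|_{L^\infty_tL^{p'}_x}^{s'}\int_0^1m\,d\tau<\infty,\\
\int_0^1\|\hat\bu\|_{W^{1,q}}^{\tilde s}\,dt
&=\int_0^1\|\bu\|_{W^{1,q}}^{\tilde s}\lambda^{1-\tilde s}\,d\tau
\le\int_0^1\|\bu\|_{W^{1,q}}^{\tilde s}m^{\kappa}\,d\tau
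\le\|\bu\|_{L^r_tW^{1,q}_x}^{\tilde s}\Big(\int_0^1m\,d\tau\Big)^{\kappa}<\infty.
\end{align*}
Finally, $(\hat\rho-\tilde\rho)(\Lambda(\tau))
=\theta(\tau)+\tilde\rho(\tau)-\tilde\rho(\Lambda(\tau))$ and
$\|\theta\|_{L^p}^s\lambda\le Z^{-1}\|\theta\|_{L^p}$. Therefore
\begin{equation*}
\|\hat\rho-\tilde\rho\|_{L^s_tL^p_x}
\le(\delta/Z)^{1/s}+(Z^{-1}-1)\|\partial_t\tilde\rho\|_{L^\infty_{t,x}}.
\end{equation*}
The right-hand side tends to $0$ with $\delta$. So $(\hat\rho,\hat\bu)$ is the required pair
when $\delta$ is small. \qed

\section{Technical tools}\label{sec3}

From now on $d,p,q,r,\nu$ are as in Proposition~\ref{prn}.

\subsection{Two facts from functional analysis}

\begin{enumerate}[(F1).]
\item Let $K$ be a non-empty closed convex symmetric subset of a real Banach space, and let
$x_0\notin K$. Then some bounded linear functional is at most $1$ in absolute value on $K$ and
exceeds $1$ at $x_0$. This is a form of the Hahn--Banach theorem \cite[Theorem 3.7]{Rud91}.
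\item For $1\le p<\infty$, the space $C_c^\infty((0,1)\times\Td)$ is dense in $L^1_tL^p_x$, and
the dual of $L^1_tL^p_x$ is isometric to $L^\infty_tL^{p'}_x$, see \cite{BP61}.
\end{enumerate}

\subsection{Thin jets}

Let $Q^+:=[0,1]^d$ and $Q^-:=Q^++2\be_2$. Fix $\Psi\in C_c^\infty((-1,2)^d)$ with $\Psi(y)=y_2$
near $Q^+$. The field
\begin{equation*}
\bW:=(\partial_2\Psi,-\partial_1\Psi,0,\dots,0)
\end{equation*}
is divergence-free, equals $\be_1$ on $Q^+$, and vanishes on $Q^-$.

We place a thin copy of $\bW$ along a segment. Let $a,b\in\Rd$ with
$0<\ell:=|b-a|<\frac1{4d}$, and complete $\bff_1:=(b-a)/\ell$ to an orthonormal basis
$\bff_1,\dots,\bff_d$. Given a thickness $0<h\le\ell$, let $A$ be the linear map with
$A\be_1=\ell\bff_1$ and $A\be_j=h\bff_j$ for $j\ge2$. The boxes $P^\pm:=a+AQ^\pm$ have volume
$\omega:=\ell h^{d-1}$. Define the speed $v$, the duration $\sigma$ and the jet $\bw$ by
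\begin{equation}\label{eq-jet}
v:=\nu\,\omega^{-1/p'},\qquad\sigma:=\frac{8h}{v},\qquad
\bw(a+Ay):=\frac v\ell\,A\bW(y).
\end{equation}
The set $a+A[-1,3]^d$ contains $P^\pm$ and the support of $\bw$, and its diameter is less than
$1$. We may therefore regard it as a subset of $\Td$. Then $\bw$ is a smooth divergence-free
field on $\Td$, and
\begin{equation}\label{eq-boxes}
\bw=v\bff_1\ \text{ on }P^+,\qquad\bw=0\ \text{ on }P^-,\qquad P^-=P^++2h\bff_2.
\end{equation}

\begin{lemma}[Size of a jet]\label{lem-size}
We have $\|\bw\|_{L^{p'}}\le C_0\nu$, where $C_0$ depends only on $\Psi$ and $d$. If $h\to0$
with $a,b$ fixed, then $\sigma\to0$ and $\sigma^{1/r}\|\bw\|_{W^{1,q}}\to0$.
\end{lemma}

\begin{proof}
Since $\|A\|=\ell$ and $\|A^{-1}\|=1/h$, we have $|\bw|\le Cv$ and
$|\bw|+|\nabla\bw|\le Cv/h=8C/\sigma$. The support of $\bw$ has volume at most $3^d\omega$,
which gives the first claim. Next, $\sigma=8\nu^{-1}\ell^{1/p'}h^{1+(d-1)/p'}$ tends to $0$, and
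\begin{equation*}
\sigma^{1/r}\|\bw\|_{W^{1,q}}\le C\sigma^{-1/r'}\omega^{1/q}
=C_{\ell,\nu}\,h^{\frac{d-1}{q}-\frac1{r'}\left(1+\frac{d-1}{p'}\right)}.
\end{equation*}
The exponent is positive by \eqref{eq-r}.
\end{proof}

\begin{lemma}[Slope along a jet]\label{lem-slope}
Let $I$ be a closed interval of length $\sigma$. Suppose that $\phi\in C(I\times\Td)$ satisfies
$\partial_t\phi\in L^\infty(I;L^{p'})$ and $\Lip\phi(t)\le M$ for all $t\in I$. Then
\begin{equation*}
\Big|\fint_I\fint_{P^+}\bff_1\cdot\nabla\phi\,dx\,dt\Big|
\le\frac M2+\frac2\nu\fint_I\|\partial_t\phi+\bw\cdot\nabla\phi\|_{L^{p'}}\,dt.
\end{equation*}
\end{lemma}

\begin{proof}
Put $H:=\partial_t\phi+\bw\cdot\nabla\phi$ and
$D(t):=\fint_{P^+}\phi(t)-\fint_{P^-}\phi(t)$. The function $D$ is Lipschitz. By
\eqref{eq-boxes}, we have $|D|\le2hM$ and, for a.e.\ $t$,
\begin{equation*}
v\fint_{P^+}\bff_1\cdot\nabla\phi=-D'+\fint_{P^+}H-\fint_{P^-}H.
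\end{equation*}
Average over $I$ and divide by $v$. The claim follows from
\begin{equation*}
\Big|\fint_ID'\,dt\Big|\le\frac{4hM}{\sigma}=\frac{vM}{2},\qquad
\Big|\fint_{P^\pm}H\Big|\le\omega^{-1/p'}\|H\|_{L^{p'}}=\frac v\nu\|H\|_{L^{p'}}.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Proposition~\ref{prn}}\label{sec4}

\subsection{Constructing the vector field}

Choose a sequence $(t_k,a_k,b_k)_{k\ge1}$ that is dense in the open set
\begin{equation*}
\mathcal S:=\Big\{(t,a,b)\in(0,1)\times\Rd\times\Rd:\ 0<|b-a|<\tfrac1{4d}\Big\}.
\end{equation*}
Let $\bw_k$ be the jet from $a_k$ to $b_k$ with thickness $h_k$, and mark the associated
objects with the index $k$. Set $\sigma_0:=1$. By Lemma~\ref{lem-size}, we can choose
$h_1,h_2,\dots$ in turn, so small that
\begin{equation}\label{eq-par}
h_k\le\frac{\ell_k}{k},\qquad\sigma_k\le\frac{\sigma_{k-1}}{k},\qquad
I_k:=[t_k,t_k+\sigma_k]\subset(0,1),\qquad\sigma_k^{1/r}\|\bw_k\|_{W^{1,q}}\le2^{-k}.
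\end{equation}
The $k$-th jet runs during $I_k$, except when a jet with a higher index interrupts it:
\begin{equation*}
\bu(t,x):=\sum_{k\ge1}\mathbf 1_{E_k}(t)\,\bw_k(x),\qquad
E_k:=I_k\setminus\bigcup_{j>k}I_j.
\end{equation*}
The sets $E_k$ are pairwise disjoint. Hence $\bu(t)$ is smooth and divergence-free for each
$t$, and Lemma~\ref{lem-size} and \eqref{eq-par} give
\begin{equation}\label{eq-u}
\|\bu\|_{L^\infty_tL^{p'}_x}\le C_0\nu,\qquad
\|\bu\|_{L^r_tW^{1,q}_x}\le\sum_{k\ge1}2^{-k}=1.
\end{equation}
The interruptions are short:
\begin{equation}\label{eq-short}
|I_k\setminus E_k|\le\sum_{j>k}\sigma_j\le\sigma_k\sum_{i\ge1}(k+1)^{-i}=\frac{\sigma_k}{k}.
\end{equation}

\subsection{Estimate on the adjoint equation}

\begin{lemma}\label{lem-adj}
Let $\phi\in L^\infty_tW^{1,\infty}_x$, and suppose that the distribution
$G:=\partial_t\phi+\bu\cdot\nabla\phi$ on $(0,1)\times\Td$ belongs to $L^\infty_tL^{p'}_x$. Then
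\begin{equation*}
\|\nabla\phi\|_{L^\infty_{t,x}}\le4\nu^{-1}\|G\|_{L^\infty_tL^{p'}_x}.
\end{equation*}
\end{lemma}

\begin{proof}
Write $M:=\|\nabla\phi\|_{L^\infty_{t,x}}$ and $g:=\|G\|_{L^\infty_tL^{p'}_x}$. By \eqref{eq-u},
$\partial_t\phi\in L^\infty_tL^{p'}_x$, so we may assume $\phi\in C([0,1];L^1)$. For a.e.\ $t$,
the function $\phi(t)$ lies in the set
$\{f:\|f\|_{L^\infty}\le\|\phi\|_{L^\infty_{t,x}},\ \Lip f\le M\}$. This set is compact in
$C(\Td)$, so it is closed in $L^1$ and its $L^1$ and uniform topologies agree. Thus $\phi$ is
continuous on $[0,1]\times\Td$, and $\Lip\phi(t)\le M$ for every $t$.

Now apply Lemma~\ref{lem-slope} to $\bw_k$ on $I_k$. We have
\begin{equation*}
\partial_t\phi+\bw_k\cdot\nabla\phi=G+(\bw_k-\bu)\cdot\nabla\phi.
\end{equation*}
The last term vanishes for $t\in E_k$, and its $L^{p'}$ norm never exceeds $2C_0\nu M$. By
\eqref{eq-short},
\begin{equation}\label{eq-k}
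\Big|\fint_{I_k}\fint_{P_k^+}\bff_{1,k}\cdot\nabla\phi\,dx\,dt\Big|
\le\frac M2+\frac{2g}{\nu}+\frac{4C_0M}{k}.
\end{equation}
Integration along the box shows that
\begin{equation*}
\fint_{P_k^+}\bff_{1,k}\cdot\nabla\phi\,dx
=\int_{[0,1]^{d-1}}
\frac{\phi\big(t,b_k+A_k(0,y')\big)-\phi\big(t,a_k+A_k(0,y')\big)}{|b_k-a_k|}\,dy',
\end{equation*}
where $|A_k(0,y')|\le\sqrt d\,h_k$. Fix $(t,a,b)\in\mathcal S$, and let $k\to\infty$ along a
subsequence with $(t_k,a_k,b_k)\to(t,a,b)$. Since $h_k,\sigma_k\to0$ and $\phi$ is continuous,
\eqref{eq-k} yields
\begin{equation*}
\frac{|\phi(t,b)-\phi(t,a)|}{|b-a|}\le\frac M2+\frac{2g}{\nu}.
\end{equation*}
The supremum of the left-hand side over $\mathcal S$ is $M$, which is finite. Hence
$M\le4g/\nu$.
\end{proof}

\subsection{Conclusion}\label{sec-concl}

\noindent\textbf{Proof of Proposition~\ref{prn}.} In view of \eqref{eq-u}, it remains to solve
\eqref{eq-CDE}. Let $K$ be the set of vector fields $\bR\in L^1_{t,x}$ for which \eqref{eq-CDE}
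has a solution with $\|\theta\|_{L^1_tL^p_x}\le1$. It is convex and symmetric, and it contains
$0$.

\smallskip
\emph{Step 1: if $\bV\in L^\infty_{t,x}$ satisfies $|\iint\bV\cdot\bR|\le1$ for all $\bR\in K$,
then $\|\bV\|_{L^\infty_{t,x}}\le8/\nu$.}

Taking $\theta=0$, we see that $K$ contains the linear space of all divergence-free fields in
$L^2_{t,x}$. So $\bV$ is orthogonal to this space. By the Helmholtz decomposition,
$\bV=\nabla\phi$, where $\phi$ has zero spatial mean. In particular
$\phi\in L^\infty_tW^{1,\infty}_x$. Put $G:=\partial_t\phi+\bu\cdot\nabla\phi$.

Any $\theta\in C_c^\infty((0,1)\times\Td)$ with zero spatial mean solves \eqref{eq-CDE} for
$\bR:=\nabla\Delta^{-1}\partial_t\theta+\theta\bu$. The assumption on $\bV$ and homogeneity
give
\begin{equation*}
|\langle G,\theta\rangle|
=\Big|\iint\big(-\phi\,\partial_t\theta+\theta\bu\cdot\nabla\phi\big)\Big|
=\Big|\iint\bV\cdot\bR\Big|\le\|\theta\|_{L^1_tL^p_x}.
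\end{equation*}
Both $\phi$ and $\bu\cdot\nabla\phi$ have zero spatial mean, so $G$ vanishes on test functions
that depend only on $t$. Subtracting the spatial mean from a test function at most doubles its
$L^1_tL^p_x$ norm. Hence $|\langle G,\theta\rangle|\le2\|\theta\|_{L^1_tL^p_x}$ for all
$\theta\in C_c^\infty((0,1)\times\Td)$. By (F2), $\|G\|_{L^\infty_tL^{p'}_x}\le2$, and
Lemma~\ref{lem-adj} proves the claim.

\smallskip
\emph{Step 2: solving \eqref{eq-CDE}.} Suppose that $\bR$ is not in the closure $\overline K$
of $K$ in $L^1_{t,x}$. Then (F1) provides $\bV$ as in Step 1 with $\iint\bV\cdot\bR>1$, and so
$\|\bR\|_{L^1_{t,x}}>\nu/8$. Thus $\overline K$ contains the closed ball of radius $\nu/8$
about the origin.

Let now $\bR_0\in L^1_{t,x}$ be arbitrary. By the previous paragraph and homogeneity, we can
choose $\theta_n$ and $\bR_{n+1}$ for $n=0,1,\dots$ such that $\theta_n$ solves \eqref{eq-CDE}
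for $\bR=\bR_n-\bR_{n+1}$, and
\begin{equation*}
\|\theta_n\|_{L^1_tL^p_x}\le8\nu^{-1}\|\bR_n\|_{L^1_{t,x}},\qquad
\|\bR_{n+1}\|_{L^1_{t,x}}\le\tfrac12\|\bR_n\|_{L^1_{t,x}}.
\end{equation*}
The series $\theta:=\sum_n\theta_n$ converges in $L^1_tL^p_x$, and its norm is at most
$16\nu^{-1}\|\bR_0\|_{L^1_{t,x}}$. Since $\bu\in L^\infty_tL^{p'}_x$, we may sum the identities
\eqref{eq-weak} over $n$. The right-hand sides telescope, so $\theta$ solves \eqref{eq-CDE} for
$\bR=\bR_0$. \qed

\end{document}
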